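\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\title[Realization spaces of stable set polytopes]{Realization spaces and slack ideals\\ of stable set polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable set polytopes of perfect graphs are the $2$-level polytopes that have a simple vertex. We find all realizations of these polytopes, in every dimension. Their slack ideals are prime, and their realization spaces modulo projective transformations are open balls whose dimension can be read off from the graph. Such a polytope is projectively unique if and only if its slack ideal is graphic, if and only if no closed neighborhood separates the graph. Its slack ideal is binomial if and only if it is toric, if and only if the graph has no separating intersection of links. We also determine which realizations are psd-minimal. As a consequence, the number of $n$-polytopes with a graphic slack ideal is $2^{n^{2+o(1)}}$.
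\end{abstract}

\maketitle

\section{Introduction}

By Steinitz's theorem, the realization space of a $3$-polytope is an open ball. From dimension four on, realization spaces can be as complicated as arbitrary semialgebraic sets \cite{RG}, and few classes are known in which they can be described in all dimensions. Among these are the polytopes with at most $d+3$ vertices \cite{Gru} and the products of simplices, whose realization spaces were shown to be contractible by Adiprasito, Kalmanovich and Nevo \cite{AKN}.

The {\em slack ideal} $I_P$ of a polytope $P$ gives an algebraic model for its realization space \cite{GPRT17,GMTW19}. Gouveia, Macchia, Thomas and Wiebe \cite{GMTW20} studied the case in which $I_P$ is toric. They singled out the {\em graphic} slack ideals, which are the toric slack ideals of projectively unique polytopes, and closed with four problems. These ask whether slack ideals are radical, what makes them toric or binomial, whether those two conditions differ, and for which other classes of polytopes projective uniqueness can be characterized. The closest later work is that of Bogart, Gouveia and Torres \cite{BGT}, who proved that the order polytopes of ranked posets without a $3$-antichain have graphic slack ideals.

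In this paper we answer all four questions for the stable set polytopes of perfect graphs, and hence for their polars. Up to affine equivalence, these are the $2$-level polytopes with a simple vertex \cite{BFFFMP}. They include cubes, products of simplices and the chain polytopes of all posets. Our results are confined to this class, apart from one sufficient condition for projective uniqueness that holds for all graphs. We do not settle the four problems for general polytopes.

For a graph $G$ and a node $j$, let $c_j$ be the number of connected components left after deleting $j$ and its neighbors, and put
\[
\delta(G)=\sum_j \max\{c_j-1,0\}.
\]
Theorem~\ref{thm:param} writes every point of the slack variety with full support in terms of explicit determinants, with one free parameter for each of these components. It follows that the slack ideal is prime. In Theorem~\ref{thm:ball} we prove that the realization space modulo projective transformations is homeomorphic to $\RR^{\delta(G)}$. For a disjoint union of cliques this recovers the contractibility in \cite{AKN}. In particular, the polytope is projectively unique exactly when $\delta(G)=0$.

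Whether the slack ideal is toric depends on how the separations at different nodes interact. Theorem~\ref{thm:toric} shows that the only obstruction is a {\em separating intersection of links}. This configuration is known from geometric group theory, where its absence characterizes the right-angled Coxeter groups with a finite outer automorphism group \cite{GPR}. The same computation identifies the realizations that are psd-minimal.

{\bf Organization of the paper.}
Section~\ref{sec:bg} recalls slack ideals and stable set polytopes. In Section~\ref{sec:param} we parametrize the slack variety. Section~\ref{sec:ball} describes its positive part and characterizes projective uniqueness. In Section~\ref{sec:toric} we classify the toric slack ideals and the psd-minimal realizations, and count the polytopes with graphic slack ideals.

\section{Background: Slack Ideals and Stable Set Polytopes}\label{sec:bg}

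A {\em slack matrix} of an $n$-polytope $P$ has a row for each vertex and a column for each facet, and records the slack of the vertex in the facet inequality. It has rank $n+1$. Replacing its nonzero entries by distinct variables gives the symbolic slack matrix $S_P(\xx)$. The {\em slack ideal} $I_P\subset\CC[\xx]$ is the ideal of $(n+2)$-minors of $S_P(\xx)$, saturated by the product of the variables. We write $\VV^*(I_P)$ and $\VV_+(I_P)$ for the sets of its zeros whose coordinates are all nonzero and all positive, respectively, and we regard these zeros as matrices.

\begin{theorem}[\cite{GMTW19}]\label{thm:slackmodel}
The projective equivalence classes of realizations of $P$ are in bijection with the orbits of $\VV_+(I_P)$ under positive row and column scalings.
\end{theorem}

This orbit space is the {\em slack realization space} of $P$, and $P$ is {\em projectively unique} if it is a point. An ideal is {\em binomial} if it is generated by polynomials $\xx^{\mathbf a}-\gamma\xx^{\mathbf a'}$, and {\em toric} if it is the kernel of a monomial map. The slack ideal is {\em graphic} if it equals the toric ideal of the bipartite graph of vertex-facet non-incidences.

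\begin{theorem}[{\cite[Theorem 4.4]{GMTW20}}]\label{thm:graphic}
The ideal $I_P$ is graphic if and only if it is toric and $P$ is projectively unique.
\end{theorem}

An $n$-polytope is {\em psd-minimal} if it is a projection of an affine slice of the cone of positive semidefinite matrices of size $n+1$. We write $X\circ X$ for the entrywise square of a matrix $X$.

\begin{theorem}[\cite{GRT}]\label{thm:psd}
An $n$-polytope is psd-minimal if and only if its slack matrix equals $X\circ X$ for a real matrix $X$ of rank $n+1$.
\end{theorem}

Let $G$ be a graph on the nodes $1,\dots,n$, and let $N[j]$ consist of $j$ and its neighbors. The {\em stable set polytope} $\STAB(G)\subset\RR^n$ is the convex hull of the incidence vectors of the stable sets of $G$. Throughout, $S$ denotes a stable set and $K$ a maximal clique. The inequalities $y_k\ge0$ and $\sum_{j\in K}y_j\le1$ define facets of $\STAB(G)$ for every graph, and they define all facets when $G$ is perfect \cite{Chv,Pad}.

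Let $\Sigma_G$ be the $0/1$ matrix of slacks in these inequalities. Its rows are the stable sets, and its columns are the nodes and the maximal cliques. The entry $(S,k)$ is $1$ when $k\in S$, and the entry $(S,K)$ is $1$ when $S\cap K=\emptyset$. Thus $\Sigma_G$ is a slack matrix of $\STAB(G)$ if $G$ is perfect.

\section{The slack variety of a stable set polytope}\label{sec:param}

We first construct a family of matrices of rank $n+1$ with the support of $\Sigma_G$, and then show that there are no others. The graph $G$ is arbitrary until Corollary~\ref{cor:prime}.

For each node $j$ and each component $C$ of $G-N[j]$ we introduce a parameter $b_{C,j}$. We call the parameters with second index $j$ the {\em $j$th column} of $b$. If $i\notin N[j]$, we write $b_{ij}=b_{C,j}$ for the component $C$ containing $i$, and we set $b_{jj}=0$. If $j\notin K$, then $K\setminus N[j]$ is a clique, and it is nonempty because $K$ is maximal. It therefore lies in a single component $C$, and we write $b_{Kj}=b_{C,j}$. If $j\in K$, we set $b_{Kj}=0$. With these conventions,
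\begin{equation}\label{eq:rows}
b_{Kj}=b_{ij}\qquad\text{whenever } i\in K \text{ and } i,j \text{ lie in a common stable set.}
\end{equation}

\begin{definition}
For a stable set $S$ and a maximal clique $K$, let
\[
D_b(S,K)=(-1)^{|S|}\det\begin{bmatrix}1&(b_{Kj})_{j\in S}\\[2pt] \mathbf 1&(b_{ij})_{i,j\in S}\end{bmatrix}.
\]
The rows of this matrix are indexed by $K$ and the elements of $S$, and its columns by $0$ and the elements of $S$.
\end{definition}

For example, $D_b(\emptyset,K)=1$ and $D_b(\{j\},K)=b_{Kj}$. If $i$ and $j$ are distinct and not adjacent, then
\begin{equation}\label{eq:pair}
D_b(\{i,j\},K)=b_{Ki}b_{ij}+b_{Kj}b_{ji}-b_{ij}b_{ji}.
\end{equation}
For each node $k$ we fix a maximal clique $K_k$ containing $k$.

\begin{lemma}\label{lem:det}
The determinants $D_b(S,K)$ have the following properties.
\begin{enumerate}
\item If $S$ meets $K$, then $D_b(S,K)=0$.
\item There are $y^S_0$ and $y^S_k$, $k\in S$, independent of $K$, such that
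\[
D_b(S,K)=y^S_0+\sum_{k\in S}b_{Kk}\,y^S_k,\qquad y^S_k=D_b(S\setminus k,K_k).
\]
\item Suppose that $S\cap K=\emptyset$ and $j\in S$. If $b_{ij}=b_{Kj}$ for all $i\in S\setminus j$, then $D_b(S,K)=b_{Kj}\,D_b(S\setminus j,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\in S\cap K$, then the rows $i$ and $K$ are equal by \eqref{eq:rows}, which gives (1). For (2), expand along the first row. To compute the coefficient of $b_{Kk}$, exchange the rows $K$ and $k$. This changes the sign and moves $b_{Kk}$ to the diagonal. By \eqref{eq:rows}, the complementary submatrix is the one that defines $D_b(S\setminus k,K_k)$. For (3), subtract $b_{Kj}$ times column $0$ from column $j$. The only nonzero entry left in column $j$ is $-b_{Kj}$, on the diagonal.
\end{proof}

Put $y^S_k=0$ for nodes $k\notin S$. Let $\Sigma(b)$ be the matrix with the same rows and columns as $\Sigma_G$ and with entries
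\[
\Sigma(b)_{S,k}=y^S_k,\qquad \Sigma(b)_{S,K}=D_b(S,K).
\]
By Lemma~\ref{lem:det}, $\Sigma(b)$ vanishes wherever $\Sigma_G$ does, and it factors through the vectors $(y_0^S,\dots,y_n^S)$. Hence all its $(n+2)$-minors are zero. Part (3) shows that $\Sigma(\mathbf 1)=\Sigma_G$.

We want to determine the slack ideal and not only its zero set, so we work over an arbitrary commutative ring $R$. We call $b$ {\em admissible} if $D_b(S,K)$ is a unit of $R$ whenever $S\cap K=\emptyset$. Taking $|S|=1$ shows that all parameters are then units.

\begin{theorem}\label{thm:param}
Let $X$ be a matrix over $R$ whose entries are units on the support of $\Sigma_G$ and zero elsewhere. Then all $(n+2)$-minors of $X$ vanish if and only if
\[
X=\diag(\lambda)\,\Sigma(b)\,\diag(\mu),
\]
where $b$ is admissible, $\lambda$ and $\mu$ are vectors of units, and $\lambda_S=1$ for $|S|\le1$. This expression is unique.
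\end{theorem}

\begin{proof}
We have seen that matrices of this form have vanishing minors. For the converse, we must take $\mu_K=X_{\emptyset,K}$ and $\mu_k=X_{\{k\},k}$. After dividing the columns by these units, we may assume that $\mu=\mathbf 1$.

The submatrix with rows $\emptyset,\{1\},\dots,\{n\}$ and columns $K_1,1,\dots,n$ is triangular with ones on the diagonal. All minors that border it vanish, so every row of $X$ is a combination of these $n+1$ rows:
\[
X_S=z_0X_\emptyset+\sum_{j\in S}z_jX_{\{j\}}.
\]
Here $z_j=X_{S,j}$, which is a unit for $j\in S$.

Apply this to a stable set $S=\{i,j\}$ and a column $K$ that contains $i$. We get
\[
0=z_0+z_jX_{\{j\},K},
\]
so $X_{\{j\},K}$ is the same for all maximal cliques $K$ containing $i$. Two adjacent nodes of $G-N[j]$ lie in a common maximal clique, so this value depends only on the component $C$ of $G-N[j]$ that contains $i$. We call it $b_{C,j}$. Every maximal clique that misses $j$ contains such a node $i$. Therefore $X_{\{j\},K}=b_{Kj}$ for all $j$ and $K$, and $X$ agrees with $\Sigma(b)$ in the rows with $|S|\le1$.

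We now prove by induction on $|S|$ that $X_S$ is a unit multiple of $\Sigma(b)_S$. Since $X_{S,K_i}=0$ for $i\in S$, the coefficients of $X_S$ satisfy the $|S|$ equations
\[
z_0+\sum_{j\in S}b_{ij}z_j=0,\qquad i\in S.
\]
The vector $y^S$ satisfies them as well, by Lemma~\ref{lem:det}. Fix $k\in S$. Deleting column $k$ from this system leaves a square matrix with determinant $\pm D_b(S\setminus k,K_k)=\pm y^S_k$. By induction this is a unit multiple of the entry $X_{S\setminus k,K_k}$, and hence a unit. A solution is thus determined by its $k$th coordinate, and $z=\lambda_Sy^S$ for the unit $\lambda_S=z_k/y^S_k$. It follows that $X_S=\lambda_S\Sigma(b)_S$, and that $D_b(S,K)$ is a unit when $S\cap K=\emptyset$. Each of $\mu$, $b$ and $\lambda$ was determined by $X$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $G$ be perfect and $P=\STAB(G)$. Then $I_P$ is prime, and $\VV^*(I_P)$ is isomorphic to a nonempty Zariski open subset of an affine space.
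\end{corollary}

\begin{proof}
For a $\CC$-algebra $R$, the homomorphisms from $\CC[\xx^{\pm1}]/I_P\CC[\xx^{\pm1}]$ to $R$ are the matrices in Theorem~\ref{thm:param}. That ring is therefore isomorphic to the localization of $\CC[\lambda^{\pm1},\mu^{\pm1},b]$ at the polynomials $D_b(S,K)$ with $S\cap K=\emptyset$. These polynomials are nonzero, since they equal $1$ at $b=\mathbf 1$. So the ring is a domain, and $I_P$ is prime because it is saturated.
\end{proof}

It remains to account for the scalings that preserve the form $\Sigma(b)$.

\begin{lemma}\label{lem:scaling}
Let $b$ and $b'$ be admissible. Then $\Sigma(b')$ is obtained from $\Sigma(b)$ by row and column scalings if and only if $b'$ is obtained from $b$ by scaling its columns. The same holds for positive scalings.
\end{lemma}

\begin{proof}
The determinant $D_b(S,K)$ is linear in the $j$th column of $b$ if $j\in S$, and does not involve that column otherwise. Multiplying the $j$th column by $t$ therefore multiplies the rows $S\ni j$ of $\Sigma(b)$ by $t$ and its column $j$ by $t^{-1}$. Conversely, if $\Sigma(b')=\diag(\lambda)\Sigma(b)\diag(\mu)$, then the row $\emptyset$ gives $\mu_K=\lambda_\emptyset^{-1}$, and the row $\{j\}$ gives $b'_{Kj}=\lambda_{\{j\}}\lambda_\emptyset^{-1}b_{Kj}$.
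\end{proof}

\section{Realization spaces and projective uniqueness}\label{sec:ball}

We now pass to the positive part of the slack variety. For each node $j$ with $c_j>0$, choose one component of $G-N[j]$. We call $b$ {\em normalized} if the parameters of the chosen components equal $1$. This leaves $\delta(G)$ free parameters. Let
\[
\Omega=\{\,b \text{ real and normalized} : D_b(S,K)>0 \text{ whenever } S\cap K=\emptyset\,\}.
\]
The idea of simplifying a realization one direction at a time is taken from the treatment of cubes in \cite{AKN}. In our coordinates, each step replaces one column of $b$ by ones.

\begin{theorem}\label{thm:ball}
Let $G$ be perfect. The map $b\mapsto\Sigma(b)$ identifies $\Omega$ with the slack realization space of $\STAB(G)$, and $\Omega$ is homeomorphic to $\RR^{\delta(G)}$.
\end{theorem}

\begin{proof}
Let $X\in\VV_+(I_P)$, where $P=\STAB(G)$, and write $X$ as in Theorem~\ref{thm:param}. Then $\mu>0$. For $k\in S$ we have $X_{S,k}=\lambda_SD_b(S\setminus k,K_k)\mu_k$. Induction on $|S|$ now shows that $\lambda_S>0$ and that $D_b(S,K)>0$ whenever $S\cap K=\emptyset$. Conversely, these inequalities imply $\Sigma(b)\in\VV_+(I_P)$. Together with Lemma~\ref{lem:scaling}, this gives the first statement.

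Let $\Omega_k$ be the set of points of $\Omega$ whose columns $k+1,\dots,n$ consist of ones. Then $\Omega_n=\Omega$ and $\Omega_0=\{\mathbf 1\}$. Given $b\in\Omega_k$, let $b'$ be obtained by replacing its $k$th column by ones, and let $S\cap K=\emptyset$. If $k\notin S$, then $D_{b'}(S,K)=D_b(S,K)$. If $k\in S$, then Lemma~\ref{lem:det}(3) gives
\[
D_{b'}(S,K)=D_b(S\setminus k,K).
\]
Both values are positive, so $b'\in\Omega_{k-1}$.

Write the $k$th column of $b$ as $\mathbf 1+t$, where $t\in\RR^r$ and $r=\max\{c_k-1,0\}$. Each determinant is an affine function of $t$. Hence
\[
\Omega_k=\{(b',t)\in\Omega_{k-1}\times\RR^r : \gamma_\alpha(b')-\langle a_\alpha(b'),t\rangle>0\text{ for all }\alpha\}
\]
for finitely many polynomial maps $\gamma_\alpha$ and $a_\alpha$, where $\gamma_\alpha>0$ on $\Omega_{k-1}$. The function
\[
g(b',t)=\max\Big\{0,\ \max_\alpha\frac{\langle a_\alpha(b'),t\rangle}{\gamma_\alpha(b')}\Big\}
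\]
is continuous and positively homogeneous in $t$, and $\Omega_k=\{g<1\}$. So $(b',t)\mapsto(b',t/(1-g(b',t)))$ is a homeomorphism from $\Omega_k$ onto $\Omega_{k-1}\times\RR^r$, with inverse $(b',s)\mapsto(b',s/(1+g(b',s)))$. The theorem follows by induction on $k$.
\end{proof}

Since $\Omega$ is open in $\RR^{\delta(G)}$, rational realizations are dense. By Corollary~\ref{cor:prime}, it also follows that $I_P$ is the vanishing ideal of $\VV_+(I_P)$.

\begin{example}\label{ex:cube}
If $G$ has no edges and $n\ge2$, then $\STAB(G)$ is the $n$-cube and $c_j=n-1$ for every $j$. We get $\delta(G)=n(n-2)$. This agrees with counting $n$ parameters for each of the $2n$ facets and subtracting the dimension $n(n+2)$ of the projective group.
\end{example}

\begin{example}\label{ex:path}
Let $G$ be the path with consecutive nodes $1,\dots,5$. Only the closed neighborhood of $3$ separates $G$, so $\delta(G)=1$. The realizations of this $5$-polytope, which has $13$ vertices and $9$ facets, are given up to projective equivalence by $y\ge0$ and
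\[
y_1+y_2\le1,\quad y_2+y_3\le1,\quad y_3+y_4\le1,\quad (1-a)y_3+y_4+y_5\le1,
\]
where $a=b_{\{5\},3}$ ranges over the positive reals.
\end{example}

The case $\delta(G)=0$ gives a criterion that can be checked in time polynomial in $n$. One direction of it does not need perfection.

\begin{corollary}\label{cor:pu}
If $G-N[j]$ is connected or empty for every node $j$, then $\STAB(G)$ is projectively unique. For perfect graphs the converse holds as well.
\end{corollary}

\begin{proof}
For perfect graphs both directions follow from Theorem~\ref{thm:ball}. Let $G$ be any graph with $\delta(G)=0$, and let $Y$ be a slack matrix of a realization of $\STAB(G)$. Apply Theorem~\ref{thm:param} to the columns of $Y$ indexed by the nodes and the maximal cliques. By Lemma~\ref{lem:scaling} and the sign argument in the proof of Theorem~\ref{thm:ball}, these columns become $\Sigma_G$ after positive scalings. They have rank $n+1$, so they span the column space of $Y$. Any other column is then determined up to a positive multiple by its zeros, because the vertices of a facet span a hyperplane. Thus $Y$ is a positive scaling of the slack matrix of $\STAB(G)$, and Theorem~\ref{thm:slackmodel} applies.
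\end{proof}

A random graph satisfies the hypothesis with probability tending to one. So almost all stable set polytopes are projectively unique.

\section{Toric slack ideals and psd-minimal realizations}\label{sec:toric}

The determinant \eqref{eq:pair} is a trinomial unless two of its terms cancel. We show that these determinants are the only obstruction to a toric slack ideal. The use of trinomials to rule out psd-minimality goes back to \cite{GPRT17}.

\begin{definition}
The parameters $b$ are {\em tree-like} if, for all distinct nonadjacent nodes $i,j$ and every maximal clique $K$ containing neither of them,
\[
b_{Ki}=b_{ji}\qquad\text{or}\qquad b_{Kj}=b_{ij}.
\]
\end{definition}

\begin{lemma}\label{lem:leaf}
Let $b$ be tree-like, let $S$ be nonempty, and let $S\cap K=\emptyset$. Then there is $j\in S$ with $b_{ij}=b_{Kj}$ for all $i\in S\setminus j$. Consequently $D_b(S,K)$ is a product of parameters.
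\end{lemma}

\begin{proof}
Let $Z=S\cup\{K\}$. For distinct $i,j\in S$ and any other element $x$ of $Z$, we have $b_{xi}=b_{ji}$ or $b_{xj}=b_{ij}$. For $x=K$ this is the definition, and for $x\in S$ it is the definition applied to $K_x$.

For $j\in S$, let $A_j=\{x\in Z\setminus j : b_{xj}=b_{Kj}\}$, and choose $j$ so that $A_j$ is as large as possible. Suppose that some $i\in S\setminus j$ is not in $A_j$. Every $x\in A_j$ has $b_{xj}\neq b_{ij}$, and hence $b_{xi}=b_{ji}$. Since $K\in A_j$, this common value is $b_{Ki}$. Therefore $A_i\supseteq A_j\cup\{j\}$, contrary to the choice of $j$. The last statement follows from Lemma~\ref{lem:det}(3) by induction on $|S|$.
\end{proof}

We write $b^2$ for the vector of squares of the parameters.

\begin{lemma}\label{lem:square}
Let $b$ be admissible over $\CC$. The matrix $\Sigma(b)\circ\Sigma(b)$ has rank at most $n+1$ if and only if $b$ is tree-like. In that case it equals $\Sigma(b^2)$.
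\end{lemma}

\begin{proof}
If $b$ is tree-like, then a node $j$ given by Lemma~\ref{lem:leaf} for $b$ has the same property for $b^2$. Lemma~\ref{lem:det}(3) and induction give $D_{b^2}(S,K)=D_b(S,K)^2$. Hence $\Sigma(b)\circ\Sigma(b)=\Sigma(b^2)$, which has rank at most $n+1$.

Conversely, suppose that the square has rank at most $n+1$. Its rows with $|S|\le1$ are those of $\Sigma(b^2)$, so by Theorem~\ref{thm:param} it equals $\diag(\lambda)\Sigma(b^2)$. Let $S=\{i,j\}$. The entry $(S,i)$ is $b_{ij}^2$ in both the square and $\Sigma(b^2)$, so $\lambda_S=1$. For a maximal clique $K$ that misses $S$, put $p=b_{Ki}/b_{ji}$ and $q=b_{Kj}/b_{ij}$. Comparing the entries $(S,K)$ by means of \eqref{eq:pair} gives
\[
(p+q-1)^2=p^2+q^2-1,
\]
that is, $(p-1)(q-1)=0$.
\end{proof}

\begin{theorem}\label{thm:psdmin}
Let $G$ be perfect. Every positive, normalized, tree-like $b$ lies in $\Omega$, and these points are exactly the psd-minimal realizations of $\STAB(G)$.
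\end{theorem}

\begin{proof}
If $b$ is positive and tree-like, then so is its vector $m$ of positive square roots. Both are admissible, with positive determinants, by Lemma~\ref{lem:leaf}. Lemma~\ref{lem:square} gives $\Sigma(b)=\Sigma(m)\circ\Sigma(m)$, so the realization is psd-minimal by Theorem~\ref{thm:psd}.

Conversely, let $b\in\Omega$ and $\Sigma(b)=X\circ X$, where $X$ is real of rank $n+1$. By Theorem~\ref{thm:param}, $X$ is a scaling of $\Sigma(m)$ for some admissible $m$. Lemma~\ref{lem:square} shows that $m$ is tree-like and that $\Sigma(b)$ is a scaling of $\Sigma(m^2)$. By Lemma~\ref{lem:scaling}, $b$ is obtained from $m^2$ by scaling columns, so $b$ is tree-like.
\end{proof}

It remains to decide when all parameter values are tree-like.

\begin{definition}
A {\em separating intersection of links} in $G$ is a pair of distinct nonadjacent nodes $i,j$ such that $G-N[i]$ and $G-N[j]$ have a component in common.
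\end{definition}

Equivalently, deleting the common neighbors of $i$ and $j$ leaves a component that contains neither of them. This is the form of the definition in \cite{GPR}; we will not need it.

\begin{lemma}\label{lem:sil}
If $G$ has no separating intersection of links, then every $b$ is tree-like, including the vector of indeterminates. Otherwise the tree-like vectors lie in the zero set of a nonzero polynomial.
\end{lemma}

\begin{proof}
Let $i,j$ be distinct and nonadjacent, and let $K$ contain neither of them. Let $C$ and $C'$ be the components of $G-N[i]$ and $G-N[j]$ that meet $K$. If $j\in C$, then $b_{Ki}$ and $b_{ji}$ are the same parameter. If $i\in C'$, then $b_{Kj}$ and $b_{ij}$ are the same parameter. Suppose that neither happens. Since $j$ is a node of $G-N[i]$ outside $C$, it has no neighbor in $C$. So $C$ is a connected subgraph of $G-N[j]$ that meets $K$, and $C\subseteq C'$. By symmetry $C=C'$, which gives a separating intersection of links.

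Conversely, let $C$ be a common component for $i$ and $j$, and let $K$ be a maximal clique that meets $C$. Then neither $C$ nor $K$ contains $i$ or $j$. Thus $(b_{Ki}-b_{ji})(b_{Kj}-b_{ij})$ is a nonzero polynomial, and it vanishes at all tree-like vectors.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $G$ be perfect and $P=\STAB(G)$. The following are equivalent:
\begin{enumerate}
\item $G$ has no separating intersection of links;
\item $I_P$ is toric;
\item $I_P$ is binomial;
\item every realization of $P$ is psd-minimal.
\end{enumerate}
Moreover, $I_P$ is graphic if and only if $P$ is projectively unique, if and only if $\delta(G)=0$.
\end{theorem}

\begin{proof}
Assume (1). By Lemmas~\ref{lem:sil} and~\ref{lem:leaf}, every nonzero entry of $\Sigma(b)$ is a monomial in the indeterminates $b$. Theorem~\ref{thm:param} then exhibits $\VV^*(I_P)$ as the image of a torus under a monomial map. Since $I_P$ is prime, it is the kernel of this map, which proves (2). Theorem~\ref{thm:psdmin} gives (4), and (2) clearly implies (3).

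Assume (3). The matrix $\Sigma_G$ is a zero of $I_P$ with all coordinates equal to $1$, so every binomial in $I_P$ has $\gamma=1$. Hence $\VV^*(I_P)$ is closed under entrywise squaring. By Lemma~\ref{lem:square}, every admissible $b$ is tree-like. Assume (4) instead. By Theorem~\ref{thm:psdmin} and Lemma~\ref{lem:scaling}, every real $b$ near $\mathbf 1$ is tree-like. In both cases the tree-like vectors are Zariski dense, and Lemma~\ref{lem:sil} gives (1).

Finally, a separating intersection of links at $i,j$ forces $c_i\ge2$, because the common component does not contain $j$. So if $P$ is projectively unique, then $\delta(G)=0$ by Corollary~\ref{cor:pu}, and $I_P$ is toric. The last statement now follows from Theorem~\ref{thm:graphic} and Corollary~\ref{cor:pu}.
\end{proof}

\begin{example}
The path in Example~\ref{ex:path} has only one node with $c_j\ge2$, so it has no separating intersection of links. Its stable set polytope therefore has a toric slack ideal that is not graphic. Five is the smallest dimension in which this can happen, see \cite[Section 4]{GMTW20}. On the other hand, three isolated nodes contain a separating intersection of links, so the slack ideal of the $3$-cube is not binomial.
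\end{example}

The criterion also shows that graphic slack ideals are plentiful.

\begin{corollary}
The number of combinatorial types of $n$-polytopes with a graphic slack ideal lies between $2^{n^2/4-O(n\log n)}$ and $2^{O(n^2\log n)}$.
\end{corollary}

\begin{proof}
Choose a bipartite graph $G$ uniformly at random on fixed parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. It is perfect. With probability $1-2^{-\Omega(n)}$, the graph $G-N[j]$ has at least $n/5$ nodes in each part. Conditioned on its nodes, it is again a uniformly random bipartite graph, and so it is connected with probability $1-2^{-\Omega(n)}$. Hence almost all of these $2^{\lfloor n^2/4\rfloor}$ graphs have $\delta(G)=0$.

The graph can be recovered from the face lattice of $\STAB(G)$, once we know which vertex is the origin and how the $n$ facets through it are numbered. Indeed, a set of nodes is stable exactly when some vertex lies off the corresponding facets and on the others. Thus each combinatorial type arises at most $2^nn!$ times, which gives the lower bound.

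If $I_P$ is graphic, then the cone over $P$ is combinatorially equivalent to a cone with a $0/1$ slack matrix \cite[Section 3]{GMTW20}. There are $2^{O(n^2\log n)}$ such cones up to linear equivalence \cite{FMP}.
\end{proof}

\section{Conclusion}

For stable set polytopes of perfect graphs, the slack ideal is always prime, the binomial and toric conditions coincide, and both these conditions and projective uniqueness are decided by how closed neighborhoods separate the graph. For an imperfect graph, Theorem~\ref{thm:param} still embeds the realization space in $\Omega$, but the remaining facets may impose further conditions.

\begin{problem}
Is the realization space of $\STAB(G)$ contractible for every graph $G$?
\end{problem}

Our proofs use the simple vertex only to obtain a basis in which the relations coming from quadrilateral faces can be solved. The Hansen polytope of a perfect graph is $2$-level and has the stable set polytope as a facet, but it usually has no simple vertex.

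\begin{problem}
Which Hansen polytopes are projectively unique, and are their slack ideals prime?
\end{problem}

Finally, the pairs $(C,j)$ that index our parameters also index the partial conjugations of the right-angled Coxeter group of $G$, and separating intersections of links are what prevent these from commuting modulo inner automorphisms \cite{GPR}. We have no explanation for this coincidence.

\begin{problem}
Is there a direct construction that relates the slack variety of $\STAB(G)$ to the automorphisms or the linear representations of this group?
\end{problem}

\end{document}
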